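# A short proof of the classification of weakly integral modular categories of rank at most 7 or dimension 4m

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruillard, Galindo, Ng, Plavnik, Rowell and Wang proved that a weakly integral modular category of rank at most 7, or of dimension $4m$ with $m$ odd and square-free, is a Deligne product of pointed, Ising and metaplectic categories. We give one short proof that covers both hypotheses and all seven ranks. It counts the orbits of a single invertible object of order two. It uses no earlier classification result and no computer.

## 1. Introduction

All categories are over $\mathbb C$. A modular category is *weakly integral* if $\operatorname{FPdim}(X)^2\in\mathbb Z$ for every simple object $X$. It is *pointed* if every simple object is invertible. It is *Ising* if it has dimension 4 and is not pointed.

It is *metaplectic* if it has the fusion rules of $SO(N)_2$ for some odd $N\ge3$ (see [HNW]). This means that its simple objects are $1,g,X,gX,Y_1,\dots,Y_{(N-1)/2}$ and that

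$$g^2=1,\qquad gY_i=Y_i,\qquad Y_iX=X+gX,\qquad X^2=1+Y_1+\dots+Y_{(N-1)/2},\tag{M1}$$

$$Y_iY_j=Y_{i+j}+Y_{i-j}.\tag{M2}$$

Here indices are taken modulo $N$, with $Y_{-i}=Y_i$ and $Y_0=1+g$. Such a category has dimension $4N$ and rank $(N+7)/2$.

**Theorem** (Bruillard–Galindo–Ng–Plavnik–Rowell–Wang [B+1]). *Let $\mathcal C$ be a weakly integral modular category. Suppose that $\mathcal C$ has rank at most $7$, or that $\operatorname{FPdim}\mathcal C$ divides $4m$ for an odd square-free integer $m$. Then $\mathcal C\simeq\mathcal P\boxtimes\mathcal B$, where $\mathcal P$ is pointed and $\mathcal B$ is trivial, Ising, or metaplectic with $N$ square-free.*

### Previous proofs

The proof in [B+1] has several separate parts.

- Dimension $4m$ uses the Sylow decomposition of nilpotent braided fusion categories.
- Ranks at most 5 are taken from earlier classifications, and the integral case of rank 6 from [BR].
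- The non-integral cases of ranks 6 and 7 use the classifications of premodular categories of rank 3 (Ostrik) and rank 4 (Bruillard).
- The integral case of rank 7 uses the Galois symmetry of the twists, the Cauchy theorem for modular categories, and a long analysis of "support cycles".

Later work extends the theorem. For dimensions, see [DN] and [BPR]; the latter quotes [B+1] for dimension $4m$. For ranks, modular data have been classified with computer assistance through rank 11 [NRW], and integral modular data through rank 13 [ABPP].

The method of [ABPP] is the shortest route I know to the integral case. It lists Egyptian fractions with squared denominators by computer and then examines the resulting dimension vectors. It does not treat non-integral categories. Apart from [B+1], I know of no proof of the full theorem by hand.

### What is new

The proof is new; the classification is not. There are three simplifications.

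1. After pointed factors are removed, both hypotheses lead to the same statement: some invertible object $g$ of order two fixes every simple object that centralizes it, except $1$ and $g$. The fusion rules are then derived once.
2. In rank at most 7, this statement follows from counting the eigenvalues of a permutation matrix. The count replaces the classifications of low-rank premodular categories.
3. An elementary lemma on sums of at most seven squares replaces the support cycles, the Galois symmetry of the twists, the Cauchy theorem and the computer enumeration.

The only inputs are the textbook facts (F1)–(F5) below. None of them concerns small rank or a special dimension.

### Credit for ideas

Splitting off pointed factors, detecting fixed points by twists, equation (5), and de-equivariantizing at the end all occur in [B+1]. Lemma 1(a) and (b) are known from [GN], and we prove (b) by the usual Galois argument [CG]. Lemma 1(c) is Brauer's permutation lemma applied to the $S$-matrix; related rank counts appear in [BBCW] and [B+2, §4]. Lemma 2 starts from the squared-denominator idea of [ABPP], and its conclusion is covered by their computer enumeration. The end of Step 1 follows the opening of the Nichols–Richmond argument [NR]. Everything we need from these sources is proved below.

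## 2. Standard facts

Let $\mathcal C$ be a weakly integral modular category. Let $I$ be its set of isomorphism classes of simple objects, and let $G\subseteq I$ be the abelian group of invertible ones. Put

$$r=|I|,\qquad d_X=\operatorname{FPdim}X,\qquad D=\sum_{X\in I}d_X^2 .$$

We compute in the Grothendieck ring $K$. By Frobenius reciprocity, the multiplicity of $Z$ in $XY$ equals that of $X$ in $ZY^*$. In particular, $g\in G$ occurs in $XX^*$ if and only if $gX=X$.

**(F1)** $\mathcal C$ has a spherical structure in which each $X\in I$ has dimension $d_X$ [ENO, Props. 8.23, 8.24]. Modularity of a category or of a subcategory depends only on the braiding [DGNO, Prop. 3.7]. Traces and twists below refer to this spherical structure.

**(F2)** The matrix $S_{XY}=\operatorname{Tr}(c_{Y,X}c_{X,Y})$ is symmetric, with $S_{1X}=d_X$ and $S\overline S=D\cdot\mathrm{Id}$. The maps $\varphi_Y\colon X\mapsto S_{XY}/d_Y$, for $Y\in I$, are exactly the $r$ ring homomorphisms $K\to\mathbb C$. The twist satisfies $\theta_{U\otimes V}=(\theta_U\otimes\theta_V)c_{V,U}c_{U,V}$, and $\theta_{X^*}=\theta_X$ for $X\in I$. See [BK, §§2.2, 3.1] and [EGNO, §§8.10, 8.13, 8.14].

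**(F3)** $d_X^2$ divides $D$ for every $X\in I$ [EGNO, Prop. 8.14.6].

**(F4)** If $\mathcal P$ is a modular subcategory of a modular category $\mathcal C$, then its centralizer $\mathcal P'$ is modular and $\mathcal C\simeq\mathcal P\boxtimes\mathcal P'$ as ribbon categories [M, Thm. 4.2]. This holds for any spherical structure.

**(F5)** Let $g\in G$ have order 2 and $\theta_g=1$. The modules over the algebra $1\oplus g$ form a fusion category $\overline{\mathcal C}$, and $\mathcal C$ is a $\mathbb Z/2$-equivariantization of $\overline{\mathcal C}$. The free module functor $F\colon\mathcal C\to\overline{\mathcal C}$ is a tensor functor preserving $\operatorname{FPdim}$. Every simple object of $\overline{\mathcal C}$ is a summand of some $F(U)$, and

$$\operatorname{Hom}(F(U),F(V))\cong\operatorname{Hom}\bigl(U,\,V\oplus (g\otimes V)\bigr).$$

The summands of the objects $F(U)$ with $U$ centralizing $g$ form a braided fusion category. See [DGNO, §§4.2, 4.4] or [EGNO, §8.23]. We need (F5) only in the last step of the proof.

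### The pairing with invertible objects

For $g\in G$ and $X\in I$ the object $gX$ is simple, so the double braiding acts on it by a scalar $b(g,X)$. By (F2),

$$S_{gX}=b(g,X)\,d_X,\qquad \theta_{gX}=b(g,X)\,\theta_g\theta_X .\tag{1}$$

Thus $b(\cdot,X)=\varphi_X|_G$ is a character of $G$. By the hexagon axiom, $b(g,Z)=b(g,X)b(g,Y)$ whenever $Z$ occurs in $XY$. In particular $b(g,X^*)=b(g,X)^{-1}$. Taking $X=g^{-1}$ in (1) gives

$$\theta_g^2=b(g,g).\tag{2}$$

A subgroup of $G$ generates a modular subcategory exactly when $b$ is non-degenerate on it.

## 3. Two lemmas

**Lemma 1.**

(a) *Let $\chi$ be a character of a subgroup $H\le G$. The sum of $d_X^2$ over all $X\in I$ with $b(\cdot,X)|_H=\chi$ equals $D/|H|$.*

(b) *If $b(h,X)=1$ for all $h\in G$, then $d_X\in\mathbb Z$.*

(c) *Let $g\in G$ have order $2$. The number of $X\in I$ with $b(g,X)=-1$ equals the number of two-element orbits of $g$ on $I$.*

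*Proof.* (a) Orthogonality of the rows $h$ and $1$ of $S$ says that $\sum_X b(h,X)d_X^2=D\,\delta_{h,1}$. Multiply by $\chi(h)^{-1}$ and average over $h\in H$.

(b) Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The map $Z\mapsto\sigma(d_Z)$ defines a ring homomorphism on $K$, so it equals $\varphi_h$ for some $h\in I$. By weak integrality $\sigma(d_Z)=\pm d_Z$ for $Z\in I$, so $D=\sum_Z|S_{Zh}|^2=d_h^2D$. Hence $h\in G$, and $\sigma(d_X)=b(h,X)d_X=d_X$. So $d_X$ is rational. Its square is an integer, so it is an integer.

(c) Multiplication by $g$ on $K\otimes\mathbb C$ has eigenvalues $\varphi_X(g)=b(g,X)$, for $X\in I$. In the basis $I$ it is the permutation matrix of an involution. The multiplicity of $-1$ is therefore the number of two-element orbits. ∎

**Lemma 2.** *Consider a list of at most seven positive integers that contains $1$. Suppose that the square of each entry divides the sum of the squares of all entries. Then, up to order, the list is*

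$$(1,\dots,1),\qquad(1,1,1,1,2,\dots,2),\qquad(1,2,2,3,3,3)\qquad\text{or}\qquad(1,2,2,3,3,3,6).$$

*In particular, if all entries are odd, then all equal $1$.*

*Proof.* Let $s$ be the least common multiple of the entries, and assume $s>1$. Call an entry *small* if it is less than $s$. Let $T$ be the sum of the squares of the small entries. Since $s^2$ divides the sum of all the squares, it divides $T$. Also $0<T\le7(s/2)^2<2s^2$. Therefore $T=s^2$.

If $s$ were odd, we would have $T\le7(s/3)^2<s^2$. So $s$ is even, and all odd entries are small. Reducing $T=s^2$ modulo 4 shows that there are exactly four odd entries. Let $c\le3$ be the number of small even entries.

- If $s=2$, we have the second list.
- If $4\mid s$, then $T\le4(s/4)^2+3(s/2)^2=s^2$. Equality forces $s=4$ and the list $(1,1,1,1,2,2,2)$. Its least common multiple is 2, so this case does not occur.
- Let $s=2t$ with $t\ge3$ odd. Modulo 8 we have $4\equiv T\equiv4+4c$, so $c\le2$. The entry 1 is at most $t/3$, the other odd entries are at most $t$, and the small even entries are at most $2t/3$. Hence
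$$T\le(t/3)^2+3t^2+2(2t/3)^2=s^2 .$$
Equality forces $t=3$ and small entries $1,3,3,3,2,2$. A seventh entry, if there is one, equals $s=6$. ∎

## 4. Proof of the theorem

Choose a pointed modular subcategory $\mathcal P$ of maximal rank, possibly the trivial one. By (F4), $\mathcal C\simeq\mathcal P\boxtimes\mathcal B$. By maximality, $\mathcal B$ has no nontrivial pointed modular subcategory. It is weakly integral, and its rank and dimension divide those of $\mathcal C$.

What we must prove about $\mathcal B$ concerns only its fusion rules, so we may give it the spherical structure of (F1). Replacing $\mathcal C$ by $\mathcal B$, we assume from now on:

> $\mathcal C$ is nontrivial, it has no nontrivial pointed modular subcategory, and either $r\le7$ or $D\mid4m$.

We show that $\mathcal C$ is Ising or metaplectic. If $D\mid4m$, then by (F3) every integer dimension $d_X$ is 1 or 2.

### Step 1. The group $G$ is nontrivial.

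Suppose that $G=1$. By Lemma 1(b), all the $d_X$ are integers.

If $D\mid4m$, then $d_X=2$ for all $X\ne1$. So $D=1+4(r-1)$ is odd, contradicting (F3).

If $r\le7$, then by (F3) and Lemma 2 the dimensions are $(1,2,2,3,3,3)$ or $(1,2,2,3,3,3,6)$. Let $Y,Y'$ be the simple objects of dimension 2. Then $YY^*=1+Z$ with $Z$ simple of dimension 3. The product $ZY$ has dimension 6, contains $Y$ exactly once, and does not contain $1$. Hence $ZY=Y+2Y'$. But then $Y'Y^*$, which has dimension 4, contains $2Z$, which has dimension 6. This is impossible.

### Step 2. $G$ is a 2-group, and each element of order 2 has twist $\pm1$.

Let $g\in G$ have prime order $p$. The subcategory generated by $g$ is not modular, so $b(g,g)=1$. By (2), $\theta_g=\pm1$.

For $\zeta^p=1$, put $I_\zeta=\{X\in I: b(g,X)=\zeta\}$. Each $I_\zeta$ is stable under $g$, because $b(g,g)=1$. Lemma 1(a) gives $\sum_{X\in I_\zeta}d_X^2=D/p$. If $gX=X$, then (1) gives $b(g,X)=\theta_g$. Thus

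$$g\text{ acts freely on }I_\zeta\text{ whenever }\zeta\ne\theta_g.\tag{3}$$

Suppose that $p$ is odd. Then each $I_\zeta$ with $\zeta\ne1$ is a nonempty union of orbits of size $p$. The integers $d_X^2$ are constant on orbits, so $p^2\mid D$. Since $I_1$ contains $\langle g\rangle$, we also get $r\ge p^2\ge9$. Both hypotheses fail. Hence $p=2$.

### Step 3. The key property of an involution.

Choose $g\in G$ of order 2, **with $\theta_g=1$ if possible**. Write $I_\pm$ for $I_{\pm1}$, and let $u_\pm$ be the number of two-element orbits of $g$ on $I_\pm$. Then $u_+\ge1$, since $\{1,g\}\subseteq I_+$. By Lemma 1(c),

$$|I_-|=u_++u_-.\tag{4}$$

If $\theta_g=1$, then $|I_-|=2u_-$ by (3), and so $u_-=u_+$.

**Claim.** *We have $u_+=1$. That is, $g$ fixes every element of $I_+\setminus\{1,g\}$.*

*Case $r\le7$ and $\theta_g=1$.* Here $7\ge r\ge2u_++2u_-=4u_+$, so $u_+=1$.

*Case $r\le7$ and $\theta_g=-1$.* By (3), $|I_+|=2u_+$. Then (4) gives $7\ge r\ge3u_+$, so $u_+\le2$.

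Suppose that $u_+=2$, so that $I_+=\{1,g,h,gh\}$. All summands of $hh^*$ lie in $I_+$, and $g$ is not one of them. Hence $d_h^2=1+nd_h$ for an integer $n\ge0$. Either $n=0$, or $d_h$ is rational and is therefore an integer dividing 1. In both cases $d_h=1$.

Thus $I_+$ is a group of order 4, and $h^2\in\{1,g\}$. By (1) and (2),

$$\theta_{h^2}=b(h,h)\,\theta_h^2=b(h^2,h)=1 .$$

So $h^2=1$, and both $h$ and $gh$ have order 2. Their twists are $\pm1$ by Step 2, and $\theta_{gh}=-\theta_h$ by (1). One of them has twist 1, contrary to the choice of $g$.

*Case $D\mid4m$.* Let $R\le G$ be the radical of $b$ on $G\times G$. The subcategory generated by $G$ is not modular, so $R\ne1$. By Step 2, $|R|$ is even.

By Lemma 1(b), the simple objects $X$ with $b(\cdot,X)=1$ are the elements of $R$ together with some number $\ell$ of objects of dimension 2. Lemma 1(a) gives

$$D/|G|=|R|+4\ell,$$

which is even. Since $8\nmid D$, we get $G=\{1,g\}$.

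So every $Y\in I_+\setminus\{1,g\}$ has dimension 2. The product $YY^*$ has dimension 4, has all its summands in $I_+$, and contains $1$ once. By parity it contains $g$, so $gY=Y$. This proves the claim.

### Step 4. The dimensions, and the rules (M1).

Put $J=I_+\setminus\{1,g\}$. If $J$ is empty, then $D/2=2$ by Lemma 1(a). Our standing assumption implies that $\mathcal C$ is not pointed, so it is Ising.

Suppose that $J$ is nonempty. Then $g$ has a fixed point in $I_+$, so $\theta_g=1$ by (3). Hence $u_-=u_+=1$ and $I_-=\{X,gX\}$ for some $X$.

For $Y\in J$, the product $YX$ is fixed by $g$ and has all its summands in $I_-$. So there is a positive integer $n_Y$ with

$$YX=n_Y(X+gX),\qquad d_Y=2n_Y .$$

Put $N=d_X^2$. By Lemma 1(a), each of $I_+$ and $I_-$ contributes $D/2$ to $D$. Therefore

$$D=4N,\qquad N=1+2\sum_{Y\in J}n_Y^2 .\tag{5}$$

Thus $N$ is odd, and $n_Y^2\mid N$ by (F3).

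- If $D\mid4m$, then $N$ is square-free, so every $n_Y$ equals 1.
- If $r\le7$, then $|J|\le3$. Form the list consisting of 1 and two copies of each $n_Y$. By (5) it satisfies the hypothesis of Lemma 2, and its entries are odd. So every $n_Y$ equals 1, and $N\in\{3,5,7\}$.

In both cases $N=1+2|J|$ is square-free, and each $Y\in J$ satisfies $d_Y=2$ and $YX=X+gX$.

Frobenius reciprocity now gives $XX^*=1+\sum_{Y\in J}Y$. Finally, $X^*$ lies in $I_-$ and has twist $\theta_X$, whereas $\theta_{gX}=-\theta_X$ by (1). So $X^*=X$. This proves (M1).

### Step 5. The rule (M2).

Apply (F5) to $g$. The formula for Hom spaces shows that $F(g)=1$, and that for $Y\in J$ the object $F(Y)$ is a sum of two distinct simple objects. It also shows that these pairs are disjoint from one another and from $\{1\}$. Since $d_Y=2$, both members of each pair are invertible.

The simple summands of the objects $F(U)$, $U\in I_+$, therefore form a group $\Gamma$ of order $1+2|J|=N$. It is abelian because it comes from a braided category. It is cyclic because $N$ is square-free.

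Write $F(Y)=a+a'$. Then $F(Y^2)=a^2+2aa'+a'^2$. The three elements $a^2,aa',a'^2$ are distinct, since $a\ne a'$ and $|\Gamma|$ is odd. So $aa'$ is the only summand of multiplicity 2. But $Y^2$ is a sum of elements of $I_+$, so the two members of any pair have equal multiplicity in $F(Y^2)$. Hence $aa'$ belongs to no pair, which means that $aa'=1$.

Fix a generator $\gamma$ of $\Gamma$. We can now label the elements of $J$ as $Y_i=Y_{-i}$, for $0\ne i\in\mathbb Z/N$, so that

$$F(Y_i)=\gamma^i+\gamma^{-i}.$$

The same formula holds for $Y_0=1+g$. Thus $Y_iY_j$ and $Y_{i+j}+Y_{i-j}$ have the same image under $F$. Both lie in the span of $I_+$, on which the kernel of $F$ is $\mathbb Z(1-g)$. Both are fixed by $g$, so they are equal. This proves (M2) and completes the proof of the theorem. ∎

## 5. The explicit lists

The more detailed classification statements of [B+1] follow at once.

**Corollary.** *Let $\mathcal C$ be a weakly integral modular category that is not pointed.*

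1. *If $\mathcal C$ has rank at most $7$, then it is an Ising category (rank $3$), the product of an Ising category and a pointed category of rank $2$ (rank $6$), or metaplectic with $N=3,5,7$ (ranks $5,6,7$). In particular, every integral modular category of rank at most $7$ is pointed.*
2. *If $\operatorname{FPdim}\mathcal C=4m$ with $m$ odd and square-free, then $\mathcal C\simeq\mathcal P\boxtimes\mathcal B$, where $\mathcal P$ is pointed with a cyclic group of simple objects, and $\mathcal B$ is Ising or is metaplectic with $N\mid m$.*

*Each metaplectic category occurring here is a $\mathbb Z/2$-equivariantization of a Tambara–Yamagami category over $\mathbb Z/N$.*

*Proof.* Parts 1 and 2 follow from the theorem, because rank and dimension are multiplicative and an abelian group of square-free order is cyclic.

For the last statement, return to Step 5. By (F5), $F(X)=F(gX)$ is simple, and it is the only simple object of $\overline{\mathcal C}$ outside $\Gamma$. By (M1), $F(X)^2=\sum_{a\in\Gamma}a$. So $\overline{\mathcal C}$ is a Tambara–Yamagami category over $\Gamma\cong\mathbb Z/N$. ∎

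## References

[ABPP] M. A. Alekseyev, W. Bruns, S. Palcoux, F. V. Petrov, *Classification of integral modular data up to rank 13*, arXiv:2302.01613.

[B+1] P. Bruillard, C. Galindo, S.-H. Ng, J. Y. Plavnik, E. C. Rowell, Z. Wang, *On the classification of weakly integral modular categories*, J. Pure Appl. Algebra 220 (2016); arXiv:1411.2313.

[B+2] P. Bruillard, C. Galindo, S.-H. Ng, J. Y. Plavnik, E. C. Rowell, Z. Wang, *Classification of super-modular categories by rank*, arXiv:1705.05293.

[BBCW] M. Barkeshli, P. Bonderson, M. Cheng, Z. Wang, *Symmetry fractionalization, defects, and gauging of topological phases*, Phys. Rev. B 100 (2019), 115147.

[BK] B. Bakalov, A. Kirillov, Jr., *Lectures on Tensor Categories and Modular Functors*, University Lecture Series 21, AMS, 2001.

[BPR] P. Bruillard, J. Y. Plavnik, E. C. Rowell, *Modular categories of dimension $p^3m$ with $m$ square-free*, arXiv:1609.04896.

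[BR] P. Bruillard, E. C. Rowell, *Modular categories, integrality and Egyptian fractions*, Proc. Amer. Math. Soc. 140 (2012), 1141–1150.

[CG] A. Coste, T. Gannon, *Remarks on Galois symmetry in rational conformal field theories*, Phys. Lett. B 323 (1994), 316–321.

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010), 1–119.

[DN] J. Dong, S. Natale, *On the classification of almost square-free modular categories*, arXiv:1612.09112.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Mathematical Surveys and Monographs 205, AMS, 2015.

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[GN] S. Gelaki, D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008), 1053–1071.

[HNW] M. B. Hastings, C. Nayak, Z. Wang, *On metaplectic modular categories and their applications*, arXiv:1303.1202.

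[M] M. Müger, *On the structure of modular categories*, Proc. London Math. Soc. 87 (2003), 291–308.

[NR] W. D. Nichols, M. B. Richmond, *The Grothendieck group of a Hopf algebra*, J. Pure Appl. Algebra 106 (1996), 297–306.

[NRW] S.-H. Ng, E. C. Rowell, X.-G. Wen, *Classification of modular data up to rank 12*, arXiv:2308.09670.
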